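\documentclass[12pt,aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\Esq}{E_{\mathrm{sq}}}

\begin{document}

\title{On the secret-key capacity of untrusted QKD relaying models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much secret key can cross a lossy chain of untrusted relays that never wait for a message. We first consider the Quantum Untrusted Relay (QUR) model of Le and Bellot, with $N$ measuring nodes, $N+1$ sources and single-photon segments of transmissivity $\eta$. We allow arbitrary block encodings, arbitrary joint measurements and unlimited discussion between the users. The capacity equals $\max\{\eta^{N+2},2\eta-1\}$ for every $N$ when $\eta\ge(\sqrt5-1)/2$ or $1/\eta$ is an integer. For every $\eta>1/2$ it is exactly $2\eta-1$ beyond an explicit finite length. The same formula holds, uniformly over $\eta\ge1/2$, up to a relative error exponentially small in $N$. We then consider relays that forward photons in one direction and obtain the exact capacity $2\eta-1+(1-\eta)2^{-N}$ for all $N$ and $\eta\ge1/2$. Finally, for arbitrary optical states, we show that no fixed number of non-communicating sources and measuring nodes can beat the square-root loss scaling of twin-field quantum key distribution (QKD).
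\end{abstract}

\maketitle

\section{Introduction}

Photon loss limits the range of a QKD link, so long distances require relays. One would like these relays to need neither trust nor long-lived quantum memory. Le and Bellot \cite{LB} proposed a chain with both properties, the QUR model, in which EPR sources alternate with nodes that measure at once and publish their results. They assumed perfect transmission over each segment and obtained a key rate independent of distance. If a segment delivers a photon only with probability $\eta$, their protocol with $N$ measuring nodes has rate $\eta^{2N+2}/4$. This paper asks for the best rate of \emph{any} protocol on such a chain. Local devices are ideal, as in \cite{LB}, but every segment is lossy.

We obtain three results.
\begin{enumerate}
\item The capacity of the QUR model is $\max\{\eta^{N+2},2\eta-1\}$ over a large range of parameters, including all sufficiently long chains with $\eta\ge1/2$. For $\eta\le1/2$ it decays exponentially with $N$ (Theorem~\ref{th:qur}).
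\item The capacity of a one-way chain, which we call the Quantum Untrusted Forwarding (QUF) model, is $2\eta-1+(1-\eta)2^{-N}$ for $\eta\ge1/2$ (Theorem~\ref{th:quf}).
\item With arbitrary optical states, the capacity of a long chain tends to $\log[\eta/(1-\eta)]$ for $\eta\ge1/2$, and a fixed number of nodes cannot beat square-root scaling (Theorem~\ref{th:opt}).
\end{enumerate}

Section~\ref{sec:rw} compares these results with earlier work. Section~\ref{sec:bg} proves the entropy inequalities that we need, and Section~\ref{sec:def} defines the relays and the capacity. Sections~\ref{sec:qur}, \ref{sec:quf} and \ref{sec:opt} treat the three models. Section~\ref{sec:conc} states what remains open.

\section{\label{sec:rw}Related work and motivation}

\subsubsection{Related work.}
The circuit used by the relays of \cite{LB} is a Bell measurement. With one relay, this arrangement is now called measurement-device-independent QKD \cite{MDI}. Twin-field QKD \cite{TF} and the multiplexed scheme of Azuma, Tamaki and Munro \cite{ATM} reach rates proportional to the square root of the total transmissivity. Winnel \emph{et al.}\ \cite{Winnel} recently exceeded this scaling by letting classical messages between the nodes overtake the photons.

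Encoded photons can cross long chains \cite{photonic}. In particular, Hilaire \emph{et al.}\ \cite{Hilaire} use logical Bell pairs and logical Bell measurements in the QUR geometry and reach the no-cloning threshold $\eta=1/2$. The quantum capacity of one such segment is $2\eta-1$ \cite{BDS}, and the quantum capacity of a segment is the usual benchmark for one-way repeaters \cite{WGHR}. These limits concern reliable transmission. They do not bound the key rate when the users can post-select and hold a two-way discussion.

The general bounds for repeater chains \cite{chain} do cover such discussion, but they also allow memory and interaction at every node. Here they give $\eta$, whatever the length of the chain. Other restrictions on key repeaters are studied in \cite{BCHW}. The closest capacity result is that of Chen \emph{et al.}\ \cite{Chen}, who state the value $\eta^2$ for entanglement distribution from one central source, which is our case $N=0$. We do not rely on their converse. A lemma in its arXiv version bounds by $k\eta$ the entanglement surviving when $k$ ebits are sent in $n$ slots, whereas erasure codes deliver all $k$ at rates $k/n<2\eta-1$. Our argument confirms their formula for equal segments.

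\subsubsection{Motivation.}
Multiplexing as in \cite{ATM} gives the rate $\eta^{N+2}$, and erasure coding as in \cite{BDS,Hilaire} gives $2\eta-1$. We claim no novelty for these two ideas. The question is whether partial error correction followed by post-selection can beat both. In the QUF model it can, at every length $N\ge1$ when $1/2<\eta<1$. In a sufficiently long QUR chain it gains nothing. The reason is that a measuring node cannot tell which of its incoming qubits have lost their partners. It therefore passes on useless qubits, which take up room in later segments. Proposition~\ref{pr:long} turns this observation into a bound for all protocols.

\section{\label{sec:bg}Background}

\subsection{Lossy segments}
A segment carries a register $R$ of $n$ slots, each holding one qubit. Each qubit arrives independently with probability $\eta\in(0,1)$, and the receiver sees which ones are missing. We write $R'$ for the output, including the loss pattern. Logarithms are binary, and
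\[
p=1-\eta,\qquad q=2\eta-1,\qquad\text{so that}\quad p+q=\eta,\quad 2p+q=1 .
\]

Give each qubit of $R$ an independent uniform label in $[0,1]$, and let $R_{\le t}$ consist of those with label at most $t$. For $\eta\ge1/2$, let $R^{(1)},R^{(2)},R^{(3)}$ consist of those with labels in $[0,p]$, $(p,\eta]$ and $(\eta,1]$. Entropies of these registers are always averaged over the labels. The pair (received qubits, lost qubits) has the same distribution as $(R^{(1)}R^{(2)},R^{(3)})$, and also as $(R^{(2)}R^{(3)},R^{(1)})$.

\subsection{Squashed entanglement}
The squashed entanglement \cite{CW} is $\Esq(A:B)=\frac12\inf I(A:B|F)$, where the infimum runs over extensions $\rho_{ABF}$ of $\rho_{AB}$. It is convex. We use the following known bound \cite{keybound}. If local operations and public discussion turn $\rho_{AB}$ into an $\ell$-bit key within trace distance $\varepsilon$ of an ideal key, with Eve holding a purification, then
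\begin{equation}\label{eq:key}
\ell\le \Esq(A:B)+g(\varepsilon)(\ell+1),
\end{equation}
where $g$ is a universal function with $g(\varepsilon)\to0$ as $\varepsilon\to0$.

\subsection{Inequalities for one segment}

\begin{proposition}\label{pr:basic}
For any state on $YR$, the function $t\mapsto S(R_{\le t}|Y)$ is concave. If $\eta\ge1/2$, then $S(Y|R')\ge-qn$.
\end{proposition}

\begin{proof}
The derivative of the function is the sum, over the qubits $x$ of $R$, of $S(x\,|\,Y,R_{\le t}\setminus x)$. It is nonincreasing in $t$ by strong subadditivity.

Weak monotonicity gives $S(Y|R^{(1)}R^{(2)})+S(Y|R^{(3)})\ge0$. The first term is $S(Y|R')$. The second equals
\[
S(Y|R^{(1)})=S(Y|R')+I(Y:R^{(2)}|R^{(1)})\le S(Y|R')+2qn .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:link}
Let $\eta\ge1/2$ and take any state on $AFR$. Let $H$ consist of the loss pattern, an independent coin, and the lost qubits if the coin shows $1$. If the coin shows $1$ with probability $p$, then
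\begin{equation}\label{eq:link}
I(A:R'|FH)-2qn\le p\,[I(A:R|F)-2qn]-q\,[S(R|AF)+qn].
\end{equation}
If the coin is fair, then
\begin{equation}\label{eq:half}
I(A:R'|FH)-2qn\le \tfrac12\,[I(A:R|F)-2qn].
\end{equation}
\end{proposition}

\begin{proof}
Put $i_j=I(A:R^{(j)}|FR^{(<j)})$ and $s_j=S(R^{(j)}|AFR^{(<j)})$. Their sums over $j$ are $I(A:R|F)$ and $S(R|AF)$. The output information is $i_1+i_2$ when the coin shows $0$ and $i_2+i_3$ when it shows $1$. Since $i_2\le2qn$, this gives (\ref{eq:half}).

We have $i_1\le pn-s_1$ and $i_2\le qn-s_2$. Concavity gives $qs_3\le ps_2$, hence $pi_2\le q(pn-s_3)$. With the biased coin,
\begin{align*}
I(A:R'|FH)&=\eta(i_1+i_2)+p(i_2+i_3)\\
&=p(i_1+i_2+i_3)+qi_1+qi_2+pi_2\\
&\le p\,I(A:R|F)+q\,[n-S(R|AF)].
\end{align*}
This is (\ref{eq:link}), because $2p+q=1$.
\end{proof}

A channel $R\to R'$ is $k$-extendible if it equals each of the $k$ marginals of some channel with $k$ outputs. A segment with $\eta\le1/k$ has this property, since each slot can be routed to a random one of $k$ receivers. The next statement is the standard monogamy argument \cite{KW}.

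\begin{proposition}\label{pr:ext}
For a $k$-extendible channel and any state on $AFR$, the output has an extension with $I(A:R'|FH)\le I(A:R|F)/k$.
\end{proposition}

\begin{proof}
Call the outputs $O_1,\dots,O_k$. Then $\sum_j I(A:O_j|FO_{<j})\le I(A:R|F)$. Choose the smallest term, and set $R'=O_j$ and $H=O_{<j}$.
\end{proof}

\section{\label{sec:def}Memoryless untrusted relays}

\begin{definition}[Memoryless nodes]
A source prepares a state on two registers and sends one to each neighbor. A measuring node, or Carol, applies a joint measurement with finitely many outcomes to the two registers that she receives, and announces the outcome. Different sources are independent, and no node uses a message from another node.
\end{definition}

A node may thus process a whole block, but it never stores the block while a message travels.

\begin{definition}[Capacity]
A protocol with $n$ slots per segment ends either in an abort or with $\ell$-bit keys for Alice and Bob. Its error is at most $\varepsilon$ if the following conditions hold.
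\begin{enumerate}
\item When Eve controls all segments and intermediate nodes, the state of the keys and Eve, weighted by the probability of acceptance, is within trace distance $\varepsilon$ of one with equal uniform keys independent of Eve.
\item With honest nodes and segments that only lose photons, the probability of an abort is at most $\varepsilon$.
\end{enumerate}
The capacity is the supremum of the limiting rates $\ell/n$ attainable with $\varepsilon\to0$ as $n\to\infty$.
\end{definition}

After the transmission, Alice and Bob may use arbitrary quantum operations, memory and authenticated two-way discussion.

\section{\label{sec:qur}Quantum Untrusted Relay (QUR) model with loss}

\subsection{Description}
There are $M=N+1$ sources and $N$ Carols. Source $j$ emits the $n$-qubit registers $L_j$ to the left and $R_j$ to the right. Carol $j$ measures $R'_jL'_{j+1}$ and announces $Z_j$. Alice receives $L'_1$ and Bob receives $R'_M$. Let $K_N(\eta)$ be the capacity, and put
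\[
\kappa_N(\eta)=\max\{\eta^{N+2},\,2\eta-1\}.
\]

\begin{theorem}\label{th:qur}
For all $N$ and $\eta$, $K_N\ge\kappa_N$. Moreover:
\begin{enumerate}
\item[(a)] $K_N=\kappa_N$ in each of the following cases:
\begin{itemize}
\item $\eta\ge(\sqrt5-1)/2$;
\item $1/\eta$ is an integer;
\item $N\ge3$ and $(1-\eta)^N\le2\eta-1$;
\item $N=1$ and $\eta\ge1/2$;
\item $N=0$.
\end{itemize}
\item[(b)] If $\eta\ge1/2$ and $N\ge3$, then $K_N\le[1+(h+3)2^{-h}]\,\kappa_N$, where $h=\lfloor(N+1)/2\rfloor$.
\item[(c)] If $\eta\le1/2$, then $K_N\le\eta^2\lfloor1/\eta\rfloor^{-N}$.
\end{enumerate}
\end{theorem}

For example, at $\eta=0.55$ the capacity is exactly $0.1$ for every $N\ge3$. The repeater bound \cite{chain} gives $0.55$.

\subsection{Protocols}
Fix a rate $0<\nu<\kappa_N$ and put
\[
m=\lfloor\nu n\rfloor,\quad \theta=n^{-1/4},\quad z=\lfloor(1-3\theta)m\rfloor,\quad w=\lceil n^{3/4}\rceil,\quad s=\lceil\sqrt n\rceil .
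\]

\textbf{Step 1:} Emission and measurement. The nodes use whichever of the following methods has the larger rate.
\begin{itemize}
\item \emph{Matching.} Each source emits $n$ EPR pairs. Each Carol pairs as many left arrivals as possible with right arrivals, and applies Bell measurements.
\item \emph{Coding.} Each source prepares $m$ EPR pairs and encodes each half in an $[[n,m]]$ erasure code. Every receiver decodes, and each Carol applies $m$ Bell measurements.
\end{itemize}
Alice and Bob immediately measure each of their qubits, in the $X$ basis with probability $\theta$ and otherwise in the $Z$ basis.

\textbf{Step 2:} Sifting. The Carols announce their pairings and outcomes. Alice and Bob agree on the first $m$ pairs connected from end to end, and Bob applies the announced Pauli corrections to his bits. Only then do they reveal their bases. Pairs measured in $X$ by both are test pairs. The first $z$ pairs measured in $Z$ by both are key pairs. They abort if there are too few connected pairs or key pairs.

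\textbf{Step 3:} Testing. They compare the test bits, and they compare $s$-bit two-universal hashes of their $z$-bit strings. They abort on any mismatch.

\textbf{Step 4:} Key extraction. They apply a two-universal hash with output length $\ell=\lfloor z-w\log(n+1)-3s\rfloor=m-o(n)$.

\subsection{Correctness and security}

\subsubsection{Correctness.}
With matching, let $X_j$ count the pairs of source $j$ whose left halves are connected to Alice. Then $X_1=\eta n+o(n)$ with probability tending to one. The right halves of these $X_j$ pairs survive independently with probability $\eta$. Carol $j$ receives $\eta n+o(n)$ qubits on each side, so she leaves only $o(n)$ unmatched. Thus $X_{j+1}=\eta X_j+o(n)$, and $\eta^{N+2}n+o(n)$ pairs reach Bob.

With coding, a random $[[n,m]]$ stabilizer code fails on $e$ given erasures with probability at most $4^e2^{m-n}$. Since $e$ concentrates at $pn$, the failure probability is exponentially small when $\nu<q$ \cite{BDS}.

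In both cases the connected pairs are perfect, and Hoeffding's inequality shows that there are enough key pairs. The abort probability therefore tends to zero.

\subsubsection{Security.}
We use the standard phase-error argument, in the form of \cite{BF}. The bases are independent of the announcements, so the measurements may be postponed until the $m$ pairs have been selected. The joint state of these pairs and Eve is arbitrary.

Fix the set of pairs with equal bases. Each is independently a test pair with probability at least $\theta^2$. Measuring $X\otimes X$ on all of them would give an error pattern independent of this choice. Hence the probability that the test bits agree while the key pairs contain at least $w$ phase errors is at most $\varepsilon_0=(1-\theta^2)^w\le\exp(-n^{1/4})$.

Let $\rho$ be the subnormalized state of the key pairs and Eve when sifting succeeds and the test bits agree. Let $\Pi_e$ project onto the phase-error pattern $e$, and put $\Pi=\sum_{|e|<w}\Pi_e$. Gentle measurement and the pinching inequality give
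\[
\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\varepsilon_0},\qquad
\Pi\rho\Pi\le(n+1)^w\sum_{|e|<w}\Pi_e\rho\Pi_e .
\]
The last sum is invariant under $X\otimes X$ on any pair, so in it Alice's $Z$ string is uniform and independent of Eve. In $\Pi\rho\Pi$ her string therefore has conditional min-entropy at least $z-w\log(n+1)$. Step 3 reveals $s$ more bits. By leftover hashing \cite{Renner}, the secrecy error is at most $2\sqrt{\varepsilon_0}+2^{-s}$. Unequal keys are accepted with probability at most $2^{-s}$. This proves $K_N\ge\kappa_N$.

\subsection{Optimality}
Fix any sources and measurements. For $a\le b$, consider the subchain consisting of sources $a,\dots,b$ and the Carols between them. Let $E[a,b]$ be $\Esq(L'_a:R'_b)$ conditioned on $Z_a,\dots,Z_{b-1}$ and averaged over these outcomes. Equivalently, $E[a,b]=\frac12\inf I(L'_a:R'_b|F)$ over extensions $F$ that contain the outcomes.

Eve can run the honest nodes coherently and keep all lost photons. She then holds a purification of the users' state, and the abort probability is unchanged. By (\ref{eq:key}) and convexity, any bound on $E[1,M]/n$ that holds for all $n$ and all protocols is a bound on $K_N$.

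We use two instances of data processing repeatedly. Suppose that $AFR'_{b-1}$ is independent of source $b$. Then $R_bZ_{b-1}$ is obtained from $R'_{b-1}$ by a channel, and $AFZ_{b-1}$ is obtained from $L'_b$ by a channel. Therefore
\begin{align}
I(A:R_b|FZ_{b-1})&\le I(A:R_bZ_{b-1}|F)\le I(A:R'_{b-1}|F),\label{eq:dp1}\\
S(R_b|AFZ_{b-1})&\ge S(R_b|L'_b).\label{eq:dp2}
\end{align}

In the next three propositions $\eta\ge1/2$, and $\delta[a,b]=E[a,b]/n-q$.

\begin{proposition}\label{pr:contract}
We have $\delta[a,a]\le p^2$. For $a<b$,
\[
\delta[a,b]\le p\,\delta[a,b-1],\qquad \delta[a,b]\le p\,\delta[a+1,b].
\]
In particular, $\delta[a,b]\le p^{\,b-a+2}$.
\end{proposition}

\begin{proof}
For one source, apply (\ref{eq:link}) with $A=L'_a$ and trivial $F$. We have $I(L'_a:R_a)\le2\eta n$ and, by Proposition~\ref{pr:basic}, $S(R_a|L'_a)\ge-qn$. This gives $\delta[a,a]\le p^2$.

For $a<b$, take any extension $F$ for $[a,b-1]$ and apply (\ref{eq:link}) to $R_b$, conditioning on $FZ_{b-1}$. Its first bracket is bounded by (\ref{eq:dp1}). Its second bracket is nonnegative by (\ref{eq:dp2}) and Proposition~\ref{pr:basic}. Now take the infimum over $F$. The other inequality follows by reflecting the chain.
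\end{proof}

This shows that the excess over $q$ decays. To show that it vanishes at a finite length, we keep the last term of (\ref{eq:link}).

\begin{proposition}\label{pr:long}
For every integer $h$ with $2\le h\le M/2$,
\begin{equation}\label{eq:long}
\delta[1,M]\le\max\Big\{0,\;p^{N+2}-q\sum_{j=1}^{h-1}j\,p^{\,j+1}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $D_l$ be the lost part of $L_l$, together with its loss pattern. Let $H_j$ be the system of (\ref{eq:link}) for the segment that carries $R_j$, with independent coins for different $j$. Write $G_{l,b}=(H_j,Z_j)_{l\le j<b}$. For $l<b$ define, in the subchain starting at source $l$,
\[
\Gamma_{l,b}=I(D_l:R_b\,|\,L'_lG_{l,b})\ge0 .
\]

\emph{The terms $\Gamma_{l,b}$ add up.} The pair $L'_lD_l$ is $L_l$ together with an independent pattern. Also, $L_lH_lZ_l$ is obtained from $L'_{l+1}$ by a channel. Hence
\begin{equation}\label{eq:tel}
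S(R_b|L'_lG_{l,b})-\Gamma_{l,b}=S(R_b|L_lG_{l,b})\ge S(R_b|L'_{l+1}G_{l+1,b}).
\end{equation}
Iterating, and ending with $S(R_b|L'_b)\ge-qn$, we get for $t\le b$
\begin{equation}\label{eq:sum}
S(R_b|L'_tG_{t,b})+qn\ge\sum_{l=t}^{b-1}\Gamma_{l,b}.
\end{equation}

\emph{An excess forces $\Gamma_{l,b}$ to be positive.} Split $L_l$ into its three label classes. The chain rule gives
\[
I(L'_l:R_b|D_lG_{l,b})=I(L_l^{(2)}:R_b|L_l^{(1)}G_{l,b})+\Gamma_{l,b}\le2qn+\Gamma_{l,b}.
\]
Apply (\ref{eq:link}) with $A=L'_l$ and $F=D_lG_{l,b}$. By (\ref{eq:tel}) and (\ref{eq:sum}), $S(R_b|AF)=S(R_b|L_lG_{l,b})\ge-qn$. Thus
\begin{equation}\label{eq:gamma}
2n\,\delta[l,b]\le p\,\Gamma_{l,b}.
\end{equation}

\emph{The last $h$ sources.} Put $t=M-h+1$ and $A=L'_1$. Take any extension $F$ for $[1,t-1]$, and let $x_{t-1}=I(A:R'_{t-1}|F)-2qn$. For $t\le b\le M$ put
\[
F_b=FZ_{t-1}G_{t,b},\qquad x_b=I(A:R'_b|F_bH_b)-2qn .
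\]
The system $AFZ_{t-1}$ is obtained from $L'_t$ by a channel, so $S(R_b|AF_b)\ge S(R_b|L'_tG_{t,b})$. Equations (\ref{eq:link}), (\ref{eq:dp1}) and (\ref{eq:sum}) now give
\[
x_b\le p\,x_{b-1}-q\sum_{l=t}^{b-1}\Gamma_{l,b}.
\]
Iterate this, insert (\ref{eq:gamma}), and take the infimum over $F$. With $\delta_0=\delta[1,M-h]$, the result is
\begin{equation}\label{eq:iter}
\delta[1,M]\le p^h\delta_0-q\sum_{t\le l<b\le M}p^{\,M-b-1}\,\delta[l,b].
\end{equation}

\emph{Choice of orientation.} Reflecting the chain if necessary, assume $\delta_0\le\delta[h+1,M]$. If $\delta_0\le0$, Proposition~\ref{pr:contract} gives $\delta[1,M]\le0$. Suppose that $\delta_0>0$. Since $M\ge2h$, each interval $[l,b]$ in (\ref{eq:iter}) lies within $[h+1,M]$. Proposition~\ref{pr:contract} then gives
\[
\delta_0\le\delta[h+1,M]\le p^{(M-h)-(b-l+1)}\,\delta[l,b].
\]
Each summand in (\ref{eq:iter}) is therefore at least $\delta_0p^{\,h-l}$. For a given $l$ there are $j=M-l$ summands, so
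\[
\delta[1,M]\le\delta_0\,p^{\,h-M}\Big(p^M-q\sum_{j=1}^{h-1}jp^{\,j}\Big).
\]
Finally, $0<\delta_0p^{\,h-M}\le p$ by Proposition~\ref{pr:contract}.
\end{proof}

A chain with one Carol needs a separate argument.

\begin{proposition}\label{pr:one}
$E[1,2]\le n\max\{\eta^3,q\}$.
\end{proposition}

\begin{proof}
Write $L=L_1$, $R=R_2$ and $e=E[1,2]/n$. Define
\[
f(s,t)=\tfrac1nS(L_{\le s}R_{\le t}|Z_1),\qquad
U(s,t)=\tfrac12(s+t)-\tfrac14[f(s,t)+f(t,s)].
\]
The function $U$ is symmetric and nonnegative, and $U(0,0)=0$. It is convex in each variable by Proposition~\ref{pr:basic}. Put $u=U(0,1)$.

As an extension, we can use $Z_1$ and the loss patterns together with the lost qubits of neither outer segment, of one, or of both. Averaging the two choices in the middle case gives
\begin{align*}
e&\le U(\eta,\eta)-2U(0,\eta),\\
e&\le U(\eta,1)+U(0,p)-U(p,\eta)-u,\\
e&\le U(1,1)+U(p,p)-2U(p,1).
\end{align*}
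Let $r=q/\eta$, so that $1-r=p/\eta$. Since $\eta=(1-r)p+r$ and $p=(1-r)\eta$, convexity gives
\begin{align*}
U(\eta,\eta)&\le(1-r)U(p,\eta)+rU(\eta,1),\\
U(\eta,1)&\le(1-r)U(p,1)+rU(1,1),\\
U(p,p)&\le(1-r)U(p,\eta)+rU(0,p).
\end{align*}
Put $c=\eta p/(1+r)$ and $a=\eta-c$. Average the three bounds on $e$ with weights $a,p,c$, and substitute the three convexity inequalities in order. We have $ar+p=2\eta^2/(1+r)$, and
\[
(a+c)(1-r)=p,\qquad (ar+p)(1-r)=2c,\qquad (ar+p)r+c=\eta^2 .
\]
The terms $U(p,\eta)$ and $U(p,1)$ therefore cancel, leaving
\[
e\le\eta^2U(1,1)-pu-2aU(0,\eta)+(p+cr)U(0,p).
\]
Now $0\le U(0,p)\le U(0,\eta)$ by convexity, and
\[
2a-p-cr=2\eta-p-c(2+r)\ge2\eta^2-p\ge0 .
\]
Hence $e\le\eta^2U(1,1)-pu$.

By (\ref{eq:dp2}), its mirror image and Proposition~\ref{pr:basic}, both $S(R|LZ_1)$ and $S(L|RZ_1)$ are at least $-qn$. Thus $U(1,1)\le u+\eta$, and
\[
e\le\eta^3+(\eta^2-p)u .
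\]
The right side equals $\eta^3$ at $u=0$ and $q$ at $u=p$, which proves the claim for $0\le u\le p$. If $u>p$, then
\[
e\le \frac{I(L:R|Z_1)}{2n}\le\min\{f(1,0),f(0,1)\}\le1-2u<q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:qur}]
First let $\eta\ge1/2$. For $N=0$, Proposition~\ref{pr:contract} gives $K_0\le q+p^2=\eta^2$. Proposition~\ref{pr:one} settles $N=1$. If $\eta\ge(\sqrt5-1)/2$, then $\eta^3\le q$. Thus $\delta[1,2]\le0$, and Proposition~\ref{pr:contract} gives $K_N\le q$ for all $N\ge1$. If $N\ge3$ and $p^N\le q$, then (\ref{eq:long}) with $h=2$ gives $K_N\le q$.

For (b) we may now assume $q<p^N\le2^{-N}$. We have $\sum_{j\ge1}jp^{j+1}=p^2/\eta^2$, and the terms with $j\ge h$ sum to at most $(h+1)2^{-h}$. Also $1-p^2/\eta^2=q/\eta^2\le4q\le2\cdot2^{-h}$. Equation (\ref{eq:long}) gives
\[
K_N\le\max\{q,\;p^{N+2}+q(h+3)2^{-h}\},
\]
which implies (b).

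For (c), put $k=\lfloor1/\eta\rfloor$. A segment is the composition of one with transmissivity $k\eta\in(1/2,1]$ and one with transmissivity $1/k$. After the first parts of its two segments, source $1$ has squashed entanglement at most $(k\eta)^2n$. This is the case $N=0$ above, and it is trivial if $k\eta=1$. Proposition~\ref{pr:ext}, applied on each side, gives $E[1,1]\le\eta^2n$. The same proposition and (\ref{eq:dp1}) give $E[1,b]\le E[1,b-1]/k$. This proves (c) and the remaining cases of (a).
\end{proof}

\section{\label{sec:quf}Quantum Untrusted Forwarding (QUF) model}

\subsubsection{Model description.}
Now all photons travel from Alice towards Bob, through $N$ untrusted relays and $N+1$ segments. Alice keeps a system $A$ and sends $n$ qubits. Each relay applies an arbitrary instrument to what it receives, sends on $n$ qubits and announces its outcome. It may use announcements made upstream, but it receives nothing from downstream. Let $K_N^\to(\eta)$ be the capacity.

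\begin{theorem}\label{th:quf}
For all $N\ge0$ and $\eta\ge1/2$,
\[
K_N^\to(\eta)=2\eta-1+(1-\eta)2^{-N}.
\]
\end{theorem}

\subsubsection{The QUF protocol.}
The protocol uses codes whose rate is \emph{above} the quantum capacity, and keeps the logical qubits that survive. It is suggested by the fact that random tripartite stabilizer states consist mostly of EPR pairs \cite{SL}. Alice needs a quantum memory here, but the relays do not.

\textbf{Step 1:} Preparation. Alice prepares $n$ EPR pairs and keeps one half of each.

\textbf{Step 2:} Forwarding. The holder of $k$ traveling qubits encodes them in a uniformly random $[[n,k]]$ stabilizer code, chosen in advance. The receiver replaces lost qubits by maximally mixed ones and measures the syndrome. It then applies a Pauli operator that has this syndrome and is supported on the lost positions. The remaining error lies in a known subspace $\Lambda$ of logical Pauli operators. The receiver applies a Clifford unitary $V$ that confines $\Lambda$ to as few logical qubits as possible, discards those qubits and announces $V$.

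\textbf{Step 3:} Key extraction. Alice applies the complex conjugate unitaries in order and makes the corresponding discards. The users then choose bases, measure, test and hash as in Section~\ref{sec:qur}.

\subsubsection{Correctness and security.}
Identify Pauli operators, up to phase, with vectors in the symplectic space $\mathbb F_2^{2n}$. Let $\mathcal S$ be the stabilizer, and let $W$ be the space of operators on the $e$ lost qubits. Then $\Lambda$ is the image of $W\cap\mathcal S^\perp$ in $\mathcal S^\perp/\mathcal S$. Put $d=\dim\Lambda$ and $d_0=\dim(\Lambda\cap\Lambda^\perp)$. The space $\Lambda$ has a basis of $(d-d_0)/2$ anticommuting pairs and $d_0$ central elements. It can therefore be confined to $(d+d_0)/2$ qubits.

A fixed nonzero vector lies in $\mathcal S^\perp$ with probability at most $2^{k-n}$. Hence $\mathbb E\,2^d\le1+2^{2e+k-n}$. Since $e=pn+o(n)$, Markov's inequality gives $d\le k-qn+o(n)$ with probability tending to one, whenever $k\ge qn$.

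A nonzero element of $\Lambda\cap\Lambda^\perp$ has a representative $v\in W\cap\mathcal S^\perp$ with $v\notin\mathcal S$ and $v\in(W\cap\mathcal S^\perp)^\perp=W^\perp+\mathcal S$. Thus $\sigma=v+v'\in\mathcal S$ for some nonzero $v'\in W^\perp$, and $\sigma$ determines $v$. Fix a vector $\sigma$ with both components nonzero. It lies in $\mathcal S$ with probability at most $2^{-n-k}$. Given this event, $\mathcal S/\langle\sigma\rangle$ is a uniform isotropic subspace of dimension $n-k-1$ in $\sigma^\perp/\langle\sigma\rangle$. The vector $v$ is a nonzero element of this quotient, so it lies in $\mathcal S^\perp$ with conditional probability at most $2^{k-n+1}$. Summing over $\sigma$ gives
\[
\mathbb E\,(2^{d_0}-1)\le4^n\,2^{-n-k}\,2^{k-n+1}=2 .
\]
Hence $d_0=o(n)$ with probability tending to one.

Each segment thus takes $k$ perfect pairs to at least $(k+qn)/2-o(n)$ perfect pairs. The successive values of $k$ can be fixed in advance with arbitrarily small linear slack, any surplus being discarded. Starting from $k=n$, the rate after $N+1$ segments approaches $q+(1-q)2^{-N-1}=q+p2^{-N}$. The security proof of Section~\ref{sec:qur} applies unchanged, because it allows an arbitrary state before the bases are chosen.

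\subsubsection{Optimality.}
Initially $I(A:R|F)\le2n$, where $F$ holds any announcement by Alice. At each segment, add to $F$ the system $H$ of (\ref{eq:half}). At each relay, add its outcome to $F$. As in (\ref{eq:dp1}), the relay does not increase the conditional mutual information, even if its instrument depends on the classical data in $F$. At Bob's end this information is therefore at most $2qn+2^{-N-1}(2n-2qn)$. Equation (\ref{eq:key}) completes the proof of Theorem~\ref{th:quf}.\qed

\section{\label{sec:opt}Untrusted relay model with arbitrary optical states}

\subsubsection{Model description.}
We return to alternating sources and Carols. A slot is now a bosonic mode with no energy limit, and a segment is a pure-loss channel. Put
\[
Q(\eta)=\log\frac{\eta}{1-\eta},\qquad T(\eta)=\log\frac{1+\eta}{1-\eta}.
\]
We use two known facts. For $\eta\ge1/2$ the quantum capacity is $Q$, and the coherent information of $n$ uses is at most $nQ$ \cite{WPG}. For every $\eta$, the squashed entanglement between the output of $n$ uses and any reference system is at most $nT$ \cite{TGW}.

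\begin{theorem}\label{th:opt}
(a) For $\eta\ge1/2$, the capacity of the optical QUR chain lies between $Q$ and $Q+2^{-N-1}(T-Q)$.

(b) Suppose instead that Alice and Bob each send one block, as in twin-field QKD. Let $N$ Carols alternate with $N-1$ sources, at arbitrary positions on a line of total transmissivity $\tau\le4^{-N}$. Then the capacity is at most $2^{N+1}\sqrt\tau$.
\end{theorem}

\subsubsection{Achievability and optimality.}
\begin{proof}
The lower bound in (a) follows from the coding protocol of Section~\ref{sec:qur}, with quantum codes of rate approaching $Q$. For the upper bounds, we may truncate the photon numbers at an arbitrarily small cost in $\varepsilon$. None of the bounds depends on the cutoff.

For (a), use beam splitters to divide a register into $R^{(1)},R^{(2)},R^{(3)}$ with intensity fractions $p,q,p$. Up to an isometry, either $R^{(1)}R^{(2)}$ or $R^{(2)}R^{(3)}$ represents the channel output. If $P$ purifies $R$, then in the notation of Proposition~\ref{pr:link},
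\begin{align*}
i_2\le I(P:R^{(2)}|R^{(1)})&=S(R^{(2)}|R^{(1)})+S(R^{(2)}|R^{(3)})\\
&=2[S(R^{(1)}R^{(2)})-S(R^{(3)})]\le2nQ .
\end{align*}
So (\ref{eq:half}) holds with $Q$ in place of $q$. Start from $\Esq(L'_1:R_1)\le nT$, and apply this inequality and (\ref{eq:dp1}) along the $N+1$ segments directed towards Bob.

For (b), there are $N$ segments in each direction. After a reflection if necessary, those directed towards Bob have transmissivities satisfying $\eta_1\cdots\eta_N\le\sqrt\tau\le2^{-N}$. Let $j$ be the first index with $\eta_j\le1/2$. After that segment, the squashed entanglement with Alice's retained system, conditioned on the earlier outcomes, is at most $nT(\eta_j)\le4n\eta_j$. Each later segment $i$ is $\lfloor1/\eta_i\rfloor$-extendible. By Proposition~\ref{pr:ext} and (\ref{eq:dp1}), it contributes a factor of at most $1/\lfloor1/\eta_i\rfloor\le2\eta_i$. The last Carol causes no increase, by (\ref{eq:dp1}) with Bob's retained system in place of $R_b$. Since $2\eta_i>1$ for $i<j$, the final value is at most $2n\prod_i(2\eta_i)\le2^{N+1}n\sqrt\tau$. Now apply (\ref{eq:key}).
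\end{proof}

Part (b) shows that, for a fixed number of such nodes, the improved scaling of \cite{Winnel} cannot be obtained without messages between them.

\section{\label{sec:conc}Conclusion}

The distance-independent key rate of \cite{LB} can be retained under photon loss if and only if each segment delivers more than half of its photons. In that case the best rate of a long single-photon chain is exactly $2\eta-1$, and neither post-selection nor two-way discussion can raise it. One-way relays exceed this rate by exactly $(1-\eta)2^{-N}$.

We conjecture that $K_N=\max\{\eta^{N+2},2\eta-1\}$ for all parameters, but have not proved equality in two ranges. The first is $1/2<\eta<(\sqrt5-1)/2$, with $N=2$ or with $N\ge3$ and $(1-\eta)^N>2\eta-1$. There Proposition~\ref{pr:contract} and Theorem~\ref{th:qur}(b) bound the gap. The second is $\eta<1/2$ with $N\ge1$ and $1/\eta$ not an integer, where our bounds differ by the factor $(\eta\lfloor1/\eta\rfloor)^{-N}$. Our achievable rates assume ideal local operations and segments whose only imperfection is loss.

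\begin{thebibliography}{99}
\bibitem{LB} Q.-C. Le and P. Bellot, \emph{On the QKD relaying models}, arXiv preprint (March 2008).
\bibitem{MDI} E. Biham, B. Huttner and T. Mor, Phys. Rev. A \textbf{54}, 2651 (1996); S. L. Braunstein and S. Pirandola, Phys. Rev. Lett. \textbf{108}, 130502 (2012); H.-K. Lo, M. Curty and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes and A. J. Shields, Nature \textbf{557}, 400 (2018).
\bibitem{ATM} K. Azuma, K. Tamaki and W. J. Munro, Nat. Commun. \textbf{6}, 10171 (2015).
\bibitem{Winnel} M. S. Winnel, S. Ju\'arez, C. Perumangatt, T. Paraiso and R. M. Stevenson, arXiv:2604.16174.
\bibitem{photonic} K. Azuma, K. Tamaki and H.-K. Lo, Nat. Commun. \textbf{6}, 6787 (2015); F. Ewert, M. Bergmann and P. van Loock, Phys. Rev. Lett. \textbf{117}, 210501 (2016); S.-W. Lee, T. C. Ralph and H. Jeong, arXiv:1804.09342.
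\bibitem{Hilaire} P. Hilaire, E. Barnes, S. E. Economou and F. Grosshans, arXiv:2101.11082; P. Hilaire, Y. Castor, E. Barnes, S. E. Economou and F. Grosshans, arXiv:2302.07908.
\bibitem{BDS} C. H. Bennett, D. P. DiVincenzo and J. A. Smolin, Phys. Rev. Lett. \textbf{78}, 3217 (1997).
\bibitem{WGHR} M. S. Winnel, J. J. Guanzon, N. Hosseinidehaj and T. C. Ralph, arXiv:2203.13924.
\bibitem{chain} K. Azuma, A. Mizutani and H.-K. Lo, Nat. Commun. \textbf{7}, 13523 (2016); S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017); S. Pirandola, Commun. Phys. \textbf{2}, 51 (2019).
\bibitem{BCHW} S. B\"auml, M. Christandl, K. Horodecki and A. Winter, Nat. Commun. \textbf{6}, 6908 (2015); S. Das, S. B\"auml, M. Winczewski and K. Horodecki, arXiv:1912.03646.
\bibitem{Chen} X. Chen, S. Chessa, I. George, F. Leditzky and E. Chitambar, \emph{Capacities of entanglement distribution from a central source}, arXiv:2411.04977.
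\bibitem{CW} M. Christandl and A. Winter, J. Math. Phys. \textbf{45}, 829 (2004).
\bibitem{keybound} K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, IEEE Trans. Inf. Theory \textbf{55}, 1898 (2009); M. M. Wilde, Quantum Inf. Process. \textbf{15}, 4563 (2016).
\bibitem{KW} M. Koashi and A. Winter, Phys. Rev. A \textbf{69}, 022309 (2004).
\bibitem{BF} N. J. Bouman and S. Fehr, \emph{Sampling in a quantum population, and applications}, CRYPTO 2010. Biased bases are due to H.-K. Lo, H. F. Chau and M. Ardehali, J. Cryptology \textbf{18}, 133 (2005).
\bibitem{Renner} R. Renner, \emph{Security of quantum key distribution}, Ph.D. thesis, ETH Z\"urich (2005).
\bibitem{SL} G. Smith and D. Leung, Phys. Rev. A \textbf{74}, 062314 (2006).
\bibitem{WPG} M. M. Wolf, D. P\'erez-Garc\'ia and G. Giedke, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{TGW} M. Takeoka, S. Guha and M. M. Wilde, IEEE Trans. Inf. Theory \textbf{60}, 4987 (2014).
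\end{thebibliography}

\end{document}
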